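\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Lp}{\mathrm{L}_p}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\HKR}{\mathrm{HKR}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
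\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Monoidal and Transchromatic Characters\\ of Dualizable Local Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dualizable local system of $E_n$-modules on a $\pi$-finite space has a monoidal character. Through redshift it also has a class in Morava $E$-theory of height $n+1$. We prove that the transchromatic character of this class is the monoidal character, modulo torsion, for every local system. The equality is exact for $n\le 1$, and at all heights on spaces with free Morava $E$-cohomology. This extends a theorem of Keidar and Ragimov on twisted permutation representations. The proof shows that the associated generalized characters take values in the cyclotomic integers and are invariant under $\SL_{n+1}(\ZZ_p)$. We also categorify the higher transchromatic characters of the monoidal character, and determine the rational span of the categorifiable classes of a finite group.
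\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite $p$-group and $V$ a finite-dimensional complex representation of $G$. One can attach a class function to $V$ in two ways. The first is to take traces,
\[
\chi_V(g)=\tr(g\mid V).
\]
The second is to form the class of $V$ in $\mathrm{KU}_p^0(\B G)$, restrict it to cyclic subgroups, and evaluate it at torsion points of the multiplicative formal group. The two functions agree. Their values are cyclotomic integers, and they satisfy
\[
\chi_V(g^c)=\sigma_c(\chi_V(g)),\qquad c\in\ZZ_p^\times,
\]
where $\sigma_c$ raises $p$-power roots of unity to the $c$-th power. This paper establishes versions of these facts at every chromatic height.

\medskip\noindent
\textbf{The character diagram.}
Let $E_n$ be a Lubin--Tate theory with algebraically closed residue field, $A$ a $\pi$-finite space, and $V\in\Perf(E_n)^A$ a local system of dualizable $K(n)$-local modules. The traces of monodromy form the monoidal character $\chi_V\in E_n^0(\LL A)$.

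For the second construction, redshift \cite{Yua} and the chromatic Nullstellensatz \cite{BSY} provide a map of commutative ring spectra
\[
\phi\colon L_{T(n+1)}\mathrm{K}(E_n)\to E_{n+1}(L).
\]
It sends $V$ to a class $\de(V)\in E_{n+1}(L)^0(A)$, the \emph{decategorification} of $V$. To this class we apply the transchromatic character of Hopkins--Kuhn--Ravenel, Stapleton and Lurie \cite{HKR,Sta,Lur}, which has coefficients in a splitting algebra $C^{n+1}_n$. After choosing maps $\iota\colon E_n\to E_n(K)$ and $\psi\colon C^{n+1}_n\to E_n(K)$, we obtain the \emph{character diagram}
\[
\begin{tikzcd}[column sep=huge]
\pi_0(\Perf(E_n)^A)^{\simeq} \arrow[r,"\de"] \arrow[d,"\chi"'] & E_{n+1}(L)^0(A) \arrow[d,"{\psi\chi^{1,\HKR}}"]\\
E_n^0(\Lp A) \arrow[r,"\iota"] & E_n(K)^0(\Lp A).
\end{tikzcd}
\]
The analogy between its vertical maps was pointed out by Ben-Moshe, Carmeli, Schlank and Yanovski \cite{BMCSY2}, who used it to compute cardinalities. Keidar and Ragimov formulated the expectation that the diagram commutes up to an automorphism of $E_n(K)$ \cite[\S5.3]{KR1}. They proved this for twisted permutation representations \cite{KR1,KR2}, the main example being $U^{\otimes m}\otimes\cL$ on $\B\Sigma_m$, with $\cL$ a line coming from a semiadditive orientation. Our first theorem removes the restriction on the local system.

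\begin{alphThm}[Theorem~\ref{thm:diagram}]\label{thm:A}
Let $n\ge0$, and choose any $\phi$, $\iota$ and $\psi$. There is an automorphism $\tau$ of $E_n(K)$ such that, for every $\pi$-finite space $A$ and every $V\in\Perf(E_n)^A$, the class
\[
\tau\iota(\chi_V|_{\Lp A})-\psi\chi^{1,\HKR}_{\de(V)}\quad\in\quad E_n(K)^0(\Lp A)
\]
is $p$-power torsion. It is zero if $n\le1$, or if $E_{n+1}^*(A)$ is free over $\pi_*E_{n+1}$.
\end{alphThm}

In particular the diagram commutes on all representations of abelian and of symmetric groups at all heights, and on all local systems at height $1$.

\begin{remark}
For $n\ge2$, when $E_n(K)^0(\Lp A)$ has torsion, we do not know whether the class in Theorem~\ref{thm:A} always vanishes. Our method uses integer invariants and cannot detect it. Also, we compare homotopy classes only, and do not construct a homotopy that is natural in $A$.
\end{remark}

\medskip\noindent
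\textbf{Symmetry and integrality.}
Applying the Hopkins--Kuhn--Ravenel character to $\chi_V|_{\Lp A}$ and to $\de(V)$ gives two functions $a_V$ and $b_V$ on $\pi_0\Lp^{n+1}A$. For $A=\B G$ this is the set of conjugacy classes of commuting $(n+1)$-tuples of $p$-elements. By construction the two functions take values in large $p$-adic rings, one for each height. Moreover, in $a_V$ one of the $n+1$ loops plays a different role from the others. The next theorem removes both distinctions, and it needs no hypothesis on torsion.

\begin{alphThm}[Theorem~\ref{thm:numerical}]\label{thm:B}
The functions $a_V$ and $b_V$ take values in $\ZZ[\mu_{p^\infty}]$. They are equal under an identification of the two cyclotomic fields that is independent of $A$ and $V$, and
\[
a_V(\bg M)=\sigma_{\det M}(a_V(\bg))\qquad\text{for all }M\in\GL_{n+1}(\ZZ_p).
\]
\end{alphThm}

Thus $a_V$ is invariant under $\SL_{n+1}(\ZZ_p)$, which mixes the monoidal loop with the chromatic ones.

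\medskip\noindent
\textbf{Iterated categorification.}
The main theorem of \cite{KR2} continues the comparison down to height $0$. For twisted permutation representations of $\Sigma_m$, it shows that each transchromatic character of $\chi_V$ is the decategorification of a local system, whose monoidal character is the next transchromatic character. We prove this for arbitrary $V$. Write $x\approx x'$ if two classes agree modulo torsion after their coefficients are mapped to a common Lubin--Tate theory.

\begin{alphThm}[Theorem~\ref{thm:iterated}]\label{thm:C}
Let $n\geq 1$, let $A$ be $\pi$-finite and let $V\in\Perf(E_n)^A$. Put $X=\Lp A$; if $A=\B\Sigma_m$, one may instead take $X=\LL A$. For $1\le t\le n$ there is a local system $V_t\in\Perf(E_{n-t})^{\Lp^{t-1}X}$ with
\[
\de(V_t)\approx\chi^{t-1,\HKR}_{\chi_V|_X},\qquad
\chi_{V_t}|_{\Lp^tX}\approx\chi^{t,\HKR}_{\chi_V|_X}.
\]
There is no torsion ambiguity if $E_n^*(X)$ is free, and in particular none for $A=\B\Sigma_m$.
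\end{alphThm}

Taking $A=\B\Sigma_m$ and $V=U^{\otimes m}\otimes\cL$ recovers \cite[Theorem~A]{KR2}. We also determine exactly when the full loop space $\LL A$ can be used.

The proofs in \cite{KR1,KR2} compute both sides of the diagram on a specific family of representations. Here we compute neither side. Both characters are compatible with integration, so $a_V$ and $b_V$ have the same sum over the bases of $(\ZZ/p^r)^{n+1}$, and this sum is an integer. Both are multiplicative in $V$. Dedekind's independence of characters then matches them up to a change of basis, and the integrality of the sums makes their values algebraic. By a theorem of Strauch \cite{Str}, $\GL_{n+1}(\ZZ_p)$ acts on such constants through the determinant, so the change of basis is a Galois automorphism. For Theorem~\ref{thm:C} we use the resulting symmetry to exchange two loops, together with a stalk of Lurie's categorified character map \cite{Lur,BM}.

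In related work, Ragimov \cite{Rag} places the monoidal and transchromatic characters in a common framework, and shows that the latter is the universal semiadditive character of Morava $E$-theory. We do not use that theory. The analogy between categorical and Hopkins--Kuhn--Ravenel characters goes back to Ganter and Kapranov \cite{GK}. Representations of finite groups at height $1$ were studied by Treumann and Mathew \cite{Tre}.

\medskip\noindent
\textbf{Computations.}
The proof gives a closed formula for $a_V$ in terms of dimensions of homotopy orbits (Corollary~\ref{cor:formula}). For a finite group $G$, the symmetry in Theorem~\ref{thm:B} is the only rational constraint on characters. Consequently the image of $\de$ has rank equal to the number of $\SL_{n+1}(\ZZ_p)$-orbits in $\pi_0\Lp^{n+1}\B G$ (Proposition~\ref{prop:span}).

\subsection{Organization}
Section~\ref{sec:prelim} states the results we use and studies the cyclotomic subfield of the Hopkins--Kuhn--Ravenel ring. Section~\ref{sec:diagram} proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:iteration} proves Theorem~\ref{thm:C}. Section~\ref{sec:computations} contains the computations.

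\subsection{Conventions}
\begin{enumerate}
\item The prime $p$ is fixed. A Lubin--Tate theory $E_h(k)$ always has $k$ algebraically closed. For $h=0$, the field $k$ has characteristic $0$ and $E_0(k)=k[u^{\pm1}]$ with $|u|=2$. Any two Lubin--Tate theories of the same height map to a common one.
\item A \emph{geometric point} of a $T(h)$-local commutative ring spectrum is a map to some $E_h(K)$. Every nonzero such ring has one \cite{BSY}.
\item For $E=E_h(k)$, we write $\Perf(E)$ for the $\infty$-category of perfect $E$-modules. These are the dualizable $K(h)$-local modules, and their dimensions are integers \cite[Proposition~10.11]{Mat}. They are closed under $\pi$-finite limits and $K(h)$-local $\pi$-finite colimits \cite[\S2.1]{CSY}. Homotopy orbits are taken $K(h)$-locally.
\item We write $\LL X=\Map(S^1,X)$ and $\Lp X=\Map(\B\ZZ_p,X)$.
\item A negative multiple of a local system means the corresponding positive multiple of its suspension.
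\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We recall transchromatic character theory in \S\ref{ss:HKR}, study roots of unity in its coefficient ring in \S\ref{ss:roots}, and record the integration formulas for local systems in \S\ref{ss:integration}.

\subsection{Transchromatic characters}\label{ss:HKR}

Let $F=E_h(k)$, with $p$-divisible group $\mathbb G_F$. For a $\pi$-finite space $X$, put
\[
T_h(X):=\pi_0\Lp^hX\cong\colim_r\,[\B(\ZZ/p^r)^h,X];
\]
see \cite[Proposition~3.4.7]{Lur}. We call its elements \emph{tuples}. A tuple has \emph{level $r$} if it is defined on $\B(\ZZ/p^r)^h$. The group $\GL_h(\ZZ_p)$ acts on tuples by precomposition.

For $h\ge1$, let $\cD_r(F)$ be the $\pi_0F[1/p]$-algebra classifying isomorphisms $(\ZZ/p^r)^h\cong\mathbb G_F[p^r]$. It is obtained by inverting $p$ in Drinfeld's regular local ring of full level structures \cite{Dri}. Hence $\cD(F):=\bigcup_r\cD_r(F)$ is a domain of characteristic $0$. For $h=0$, put $\cD_r(F)=\cD(F)=k$. We write $C^h_{h-t}$ for the $K(h-t)$-local splitting algebra of $F$. It is nonzero, and $C^h_h=F$.

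\begin{theorem}[\cite{HKR,Sta,Lur,BM}]\label{thm:HKR}
Let $X$ be $\pi$-finite.
\begin{enumerate}
\item There is a natural ring homomorphism
\[
F^0(X)\to\Fun(T_h(X),\cD(F)),\qquad x\mapsto\widehat x,
\]
which becomes an isomorphism after extending scalars to $\cD(F)$. Its kernel is the $p$-power torsion subgroup. On tuples of level $r$, the function $\widehat x$ takes values in $\cD_r(F)$.
\item Each $M\in\GL_h(\ZZ_p)$ acts on $\cD(F)$ by a $\pi_0F$-algebra automorphism $M^*$, and $\widehat x(\bg M)=M^*\widehat x(\bg)$. The action on $\cD_r(F)$ factors through $\GL_h(\ZZ/p^r)$.
\item A geometric point $\psi\colon C^h_{h-t}\to F'$ gives a natural map of commutative ring spectra $\psi\chi^{t,\HKR}\colon F^X\to (F')^{\Lp^tX}$, which induces an equivalence
\[
F'\otimes_FF^X\simeq(F')^{\Lp^tX}.
\]
It also identifies the base change of $\mathbb G_F$ with $(\QQ_p/\ZZ_p)^t\oplus\mathbb G_{F'}$. The resulting ring map $\psi_*\colon\cD(F)\to\cD(F')$ preserves levels, and carries $\widehat x$ to the character of $\psi\chi^{t,\HKR}_x$ under $T_h(X)=T_{h-t}(\Lp^tX)$.
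\item If $f\colon X\to Y$ is a map of $1$-finite spaces, then the character of $\int_fx$ at $\bg'\in T_h(Y)$ is
\[
\sum_{\bg\in T_h(X),\ f\bg=\bg'}\frac{|\Aut(\bg')|}{|\Aut(\bg)|}\,\widehat x(\bg),
\]
with automorphisms taken in the groupoids $\Lp^hX$ and $\Lp^hY$.
\end{enumerate}
\end{theorem}

For the last assertion of (3), see also \cite[Lemma~5.3.21]{KR1}.

Call $X$ \emph{$h$-good} if $F^*(X)$ is free over $\pi_*F$ for every $F$ of height $h$. By (3), if $X$ is $h$-good then $\Lp^tX$ is $(h-t)$-good. The classifying spaces of abelian groups, of symmetric groups and of products of groups $\ZZ/j\wr\Sigma_N$ are $h$-good for all $h$ \cite[\S7]{HKR}. The last family contains the centralizers in symmetric groups, so $\LL\B\Sigma_m$ is $h$-good for all $h$.

Every $\pi$-finite space is $0$-good and $1$-good. To see the latter, let $F$ have height $1$. Simply connected $\pi$-finite spaces are $K(1)$-acyclic \cite{RW}, so for connected $X$ we have
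\begin{equation}\label{eq:height1}
F^*(X)\cong F^*(\B\pi_1X).
\end{equation}
This is a retract of $F^*(\B S)$ for a Sylow $p$-subgroup $S$. For any finite $p$-group $S$, the ring $F^*(\B S)$ is even and $F^0(\B S)=W(k)\otimes R(S)$ by Atiyah's theorem \cite{Ati}. Under this identification $\widehat x$ is the ordinary character.

\subsection{Cyclotomic classes}\label{ss:roots}

We use two facts about higher roots of unity. Both are elementary for $h=0$.
\begin{itemize}
\item There are compatible maps of connective spectra $\omega_r\colon\Sigma^h\ZZ/p^r\to F^\times$ such that sending a generator to $\omega_r$ gives an isomorphism $(\pi_0F)[\ZZ/p^r]\cong F^0(\B^h\ZZ/p^r)$. This is the chromatic Fourier transform \cite{BCSY}.
\item For every $c\in\ZZ_p^\times$ there is an automorphism of $F$ sending each $\omega_r$ to $\omega_r^c$. Indeed, the automorphism group of the formal group acts on these roots through the determinant, which is surjective \cite[\S5]{CSY}.
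\end{itemize}

Let $\alpha_r\colon\B(\ZZ/p^r)^h\to\B^h\ZZ/p^r$ be the cup product of the coordinate classes. It generates the group
\[
T_h(\B^h\ZZ/p^r)=H^h_{\mathrm{cts}}(\ZZ_p^h;\ZZ/p^r)\cong\ZZ/p^r,
\]
on which $\GL_h(\ZZ_p)$ acts by the determinant. Put $\zeta_r:=\widehat\omega_r(\alpha_r)\in\cD_r(F)$.

\begin{lemma}\label{lem:roots}
The element $\zeta_r$ is a primitive $p^r$-th root of unity, and $M^*\zeta_r=\zeta_r^{\det M}$. Every automorphism of the subfield $\QQ_F:=\QQ(\zeta_1,\zeta_2,\dots)$ of $\cD(F)$ is induced by an automorphism of $F$.
\end{lemma}

\begin{proof}
As $\omega_r$ is a map of $H$-spaces, $\widehat\omega_r(j\alpha_r)=\zeta_r^j$. The class $\omega_r$ has multiplicative order $p^r$ in a torsion-free ring. By Theorem~\ref{thm:HKR}(1), the function $\widehat\omega_r$ has order $p^r$, and so does $\zeta_r$. The formula for $M^*\zeta_r$ follows from Theorem~\ref{thm:HKR}(2). By Theorem~\ref{thm:HKR}(3) with $t=0$, an automorphism of $F$ that sends $\omega_r$ to $\omega_r^c$ sends $\zeta_r$ to $\zeta_r^c$.
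\end{proof}

Over $\overline{\mathbb F}_p$, the next lemma follows from Strauch's description of the geometric components of the Lubin--Tate tower \cite{Str}. We give a short proof that works for every $k$.

\begin{lemma}\label{lem:constants}
Let $h\ge1$ and $K_0=W(k)[1/p]$. If $y\in\cD_r(F)$ is algebraic over $\QQ$, then $y\in K_0(\zeta_r)$. In particular, $M^*y$ depends only on $\det M$ modulo $p^r$.
\end{lemma}

\begin{proof}
The ring $K_1=K_0[y,\zeta_r]$ is a domain that is finite over $K_0$, hence a field. Since $k$ is algebraically closed, $K_1$ is generated by a root of an Eisenstein polynomial over $W(k)$, of degree $d=[K_1:K_0]$.

Choose a geometric point $C^h_1\to E_1(\kappa)$. It gives a ring map $W(k)\to W(\kappa)$, and Theorem~\ref{thm:HKR}(3) extends this map to
\[
\cD_r(F)\to\cD_r(E_1(\kappa))=W(\kappa)[1/p](\mu_{p^r}).
\]
The image of our polynomial is Eisenstein over $W(\kappa)$, and it has a root in this field. Therefore $d\le p^{r-1}(p-1)=[K_0(\zeta_r):K_0]$, which forces $K_1=K_0(\zeta_r)$. The last assertion follows from Lemma~\ref{lem:roots}.
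\end{proof}

\begin{definition}
A class $x\in F^0(X)$ is \emph{cyclotomic} if $\widehat x$ takes values in $\QQ_F$. For functions $f\colon T\to\QQ_F$ and $f'\colon T\to\QQ_{F'}$, write $f\sim f'$ if $f'=\sigma\circ f$ for some field isomorphism $\sigma$.

For classes $x\in F^0(X)$ and $x'\in(F')^0(X)$ of the same height, write $x\approx x'$ if there are maps $F\to F''\leftarrow F'$ to a Lubin--Tate theory of that height under which the images of $x$ and $x'$ differ by a torsion class.
\end{definition}

\begin{lemma}\label{lem:comparison}
Let $x\in F^0(X)$ be cyclotomic.
\begin{enumerate}
\item We have $\widehat x(\bg M)=\sigma_{\det M}\widehat x(\bg)$. In particular, permuting the coordinates of tuples does not change $\widehat x$ up to $\sim$.
\item Every class $\psi\chi^{t,\HKR}_x$ is cyclotomic, with character $\sim\widehat x$.
\item If $x'\in(F')^0(X)$ is cyclotomic of the same height and $\widehat x\sim\widehat{x'}$, then $x\approx x'$.
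\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Theorem~\ref{thm:HKR}(2) together with Lemma~\ref{lem:roots}. Part (2) holds because $\psi_*$ restricts to an isomorphism of cyclotomic subfields. For (3), map $F$ and $F'$ to a common theory $F''$. The characters of the two images differ by an automorphism of $\QQ_{F''}$. By Lemma~\ref{lem:roots}, we can make them equal by composing one of the maps with an automorphism of $F''$. Now apply Theorem~\ref{thm:HKR}(1).
\end{proof}

\subsection{Integration of local systems}\label{ss:integration}

For the rest of the paper, let $E=E_n(k)$ and $F=E_{n+1}(L)$, and fix a geometric point $\phi\colon L_{T(n+1)}\mathrm K(E)\to F$. The class $\de(V)$ is the composite
\[
A\xrightarrow{V}\Perf(E)^{\simeq}\to\Omega^\infty\mathrm K(E)\xrightarrow{\phi}\Omega^\infty F.
\]
Both $V\mapsto\chi_V$ and $V\mapsto\de(V)$ are natural in $A$. They preserve direct sums, tensor products and the unit, and they change sign under suspension.

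\begin{theorem}\label{thm:integration}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem~5.20]{CCRY}} If $f\colon A\to A'$ is a map of $\pi$-finite spaces and $V\in\Perf(E)^A$, then $\chi_{f_!V}=\int_{\LL f}\chi_V$.
\item \textup{\cite[Lemma~5.3.10]{KR1}} If $H$ is a finite $p$-group and $V\in\Perf(E)^{\B H}$, then
\[
\int_{\B H}\de(V)=\int_{\LL\B H}\chi_V=\dim V_{hH}\quad\in\quad\ZZ.
\]
\end{enumerate}
\end{theorem}

Part (2), which is also recalled in \cite[\S4.1]{KR2}, rests on the descent theorem of \cite{BMCSY1}. It is our only input about algebraic $\mathrm K$-theory beyond its formal properties and the existence of $\phi$.

\section{The character diagram}\label{sec:diagram}

For $V\in\Perf(E)^A$, define
\[
a_V:=\widehat{\chi_V|_{\Lp A}}\colon T_{n+1}(A)\to\cD(E),\qquad
b_V:=\widehat{\de(V)}\colon T_{n+1}(A)\to\cD(F).
\]
In the identification $T_n(\Lp A)=T_{n+1}(A)$, we place the monoidal loop first. We compare these functions on the universal tuple of each level in \S\ref{ss:universal}, and deduce the general case in \S\ref{ss:general}. Throughout this section, embed the domains $\cD(E)$ and $\cD(F)$ in a common field $\Omega$.

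\subsection{The universal tuple}\label{ss:universal}

Fix $r\ge1$, and write
\[
P=(\ZZ/p^r)^{n+1},\qquad\Gamma=\GL_{n+1}(\ZZ/p^r).
\]
Then $T_{n+1}(\B P)=\End(P)$, and $\Gamma$ is the set of tuples that generate $P$. Let $\nu$ be the M\"obius function of the subgroup lattice of $P$, so that $\sum_{H\supseteq H_0}\nu(H)$ is $1$ if $H_0=P$ and is $0$ otherwise.

\begin{lemma}\label{lem:sums}
For every $V\in\Perf(E)^{\B P}$,
\[
\sum_{M\in\Gamma}a_V(M)=\sum_{H\le P}\nu(H)\,|H|\dim V_{hH}=\sum_{M\in\Gamma}b_V(M).
\]
In particular, both sums are integers.
\end{lemma}

\begin{proof}
Let $H\le P$, so that $\LL\B H\simeq H\times\B H$. Apply Theorem~\ref{thm:HKR}(4) to the two integrals in Theorem~\ref{thm:integration}(2). This gives
\begin{equation}\label{eq:average}
\sum_{\bg\in H^{n+1}}a_V(\bg)=|H|\dim V_{hH}=\sum_{\bg\in H^{n+1}}b_V(\bg).
\end{equation}
Multiply by $\nu(H)$ and sum over $H$. Only the tuples that generate $P$ survive.
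\end{proof}

\begin{lemma}\label{lem:matching}
There is an element $M_r\in\Gamma$ such that $a_V(1)=b_V(M_r)$ for all $V\in\Perf(E)^{\B P}$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the Grothendieck ring of $\Perf(E)^{\B P}$ with respect to direct sums. For each $M\in\Gamma$, the assignments $V\mapsto a_V(M)$ and $V\mapsto b_V(M)$ are ring homomorphisms $\mathcal R\to\Omega$. By Lemma~\ref{lem:sums}, the two families have the same sum. Distinct ring homomorphisms to a field are linearly independent, by Dedekind's lemma. Since $\Omega$ has characteristic $0$, each homomorphism occurs equally often in the two families. In particular, $V\mapsto a_V(1)$ occurs in the second.
\end{proof}

\begin{lemma}\label{lem:line}
There is an invertible object $\cL\in\Perf(E)^{\B P}$ for which $a_{\cL}(1)$ is a primitive $p^r$-th root of unity.
\end{lemma}

\begin{proof}
Delooping the root $\omega_r$ of $E$ gives an invertible local system $\cL_0$ on $Y=\B^{n+1}\ZZ/p^r$. The trace of an automorphism of the unit is that automorphism. Hence $\chi_{\cL_0}$ restricts to $\omega_r$ on the based loop space $\B^n\ZZ/p^r$.

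We have $\Lp Y\simeq\LL Y\simeq Y\times\B^n\ZZ/p^r$, and $T_n(Y)=0$ because $\ZZ_p^n$ has cohomological dimension $n$. So the inclusion of based loops induces an isomorphism of cyclic groups $T_n(\B^n\ZZ/p^r)\cong T_{n+1}(Y)$. By Lemma~\ref{lem:roots}, $a_{\cL_0}$ takes every generator of $T_{n+1}(Y)$ to a primitive $p^r$-th root of unity. Let $\cL$ be the pullback of $\cL_0$ along the generator $\alpha_r\colon\B P\to Y$.
\end{proof}

\begin{proposition}\label{prop:values}
The set $B=\{b_V(1)\mid V\in\Perf(E)^{\B P}\}$ is the subring $\ZZ[\zeta_r]$ of $\cD_r(F)$.
\end{proposition}

\begin{proof}
Direct sums, suspensions and tensor products show that $B$ is a subring. If $y=b_V(1)$, then $b_V(M)=M^*y$ for $M\in\Gamma$. So Lemma~\ref{lem:sums} says that
\begin{equation}\label{eq:trace}
\sum_{M\in\Gamma}M^*y\in\ZZ\qquad\text{for all }y\in B.
\end{equation}
Apply this to the powers of $y$. By Newton's identities, the polynomial $\prod_M(Z-M^*y)$ has rational coefficients. Thus $y$ is algebraic over $\QQ$. By Lemma~\ref{lem:constants}, $y$ lies in $W(L)[1/p](\zeta_r)$, and $M^*y=\sigma_{\det M}(y)$.

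Let $\cL'$ be the pullback of $\cL$ along the automorphism $M_r$ of $P$. Then
\[
b_{\cL'}(1)=b_{\cL}(M_r)=a_{\cL}(1),
\]
which is a primitive $p^r$-th root of unity. Hence $\ZZ[\zeta_r]\subseteq B$.

Put $s=|\SL_{n+1}(\ZZ/p^r)|$. For $y\in B$, the inclusion just proved and \eqref{eq:trace} show that the numbers
\[
m_j:=\sum_{M\in\Gamma}M^*(y\zeta_r^j)=s\sum_{c\in(\ZZ/p^r)^\times}\sigma_c(y)\,\zeta_r^{jc}
\]
are integers. Fourier inversion gives
\begin{equation}\label{eq:inversion}
y=\frac1{p^rs}\sum_{j\in\ZZ/p^r}\zeta_r^{-j}m_j.
\end{equation}
So the ring $B$ is contained in the finitely generated group $(p^rs)^{-1}\ZZ[\zeta_r]$. It therefore consists of algebraic integers of $\QQ(\zeta_r)$, and $B=\ZZ[\zeta_r]$.
\end{proof}

\subsection{Arbitrary local systems}\label{ss:general}

\begin{theorem}\label{thm:numerical}
For every $\pi$-finite $A$ and every $V\in\Perf(E)^A$, the functions $a_V$ and $b_V$ take values in $\ZZ[\mu_{p^\infty}]$. There is a unique isomorphism $\sigma\colon\QQ_F\to\QQ_E$ such that
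\[
a_V=\sigma\circ b_V\qquad\text{for all }A\text{ and }V.
\]
Moreover, $a_V(\bg M)=\sigma_{\det M}a_V(\bg)$ for all $M\in\GL_{n+1}(\ZZ_p)$.
\end{theorem}

\begin{proof}
Inside $\Omega$ the fields $\QQ_E$ and $\QQ_F$ coincide. Put $c_r=\det M_r\in(\ZZ/p^r)^\times$. Let $\bg\colon\B P\to A$ be a tuple of level $r$. By naturality and Proposition~\ref{prop:values},
\[
b_V(\bg)=b_{\bg^*V}(1)\in\ZZ[\zeta_r].
\]
By Lemma~\ref{lem:matching},
\[
a_V(\bg)=a_{\bg^*V}(1)=b_{\bg^*V}(M_r)=\sigma_{c_r}(b_V(\bg)).
\]
A tuple of level $r$ also has level $r+1$, and every element of $\ZZ[\zeta_r]$ occurs as $b_V(\bg)$ for some $V$ and some $\bg$ of level $r$. Hence $c_{r+1}\equiv c_r\pmod{p^r}$. The limit $c\in\ZZ_p^\times$ gives the required $\sigma=\sigma_c$, and the same observation shows that it is unique.

The last formula holds for $b_V$ by Lemma~\ref{lem:comparison}(1). It passes to $a_V$ because $\sigma$ commutes with each $\sigma_{\det M}$.
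\end{proof}

\begin{theorem}\label{thm:diagram}
Let $\iota\colon E\to E'$ and $\psi\colon C^{n+1}_n\to E'$ be geometric points. There is an automorphism $\tau$ of $E'$ such that
\[
\tau\iota(\chi_V|_{\Lp A})-\psi\chi^{1,\HKR}_{\de(V)}\quad\in\quad(E')^0(\Lp A)
\]
is $p$-power torsion for every $\pi$-finite $A$ and every $V\in\Perf(E)^A$. This class is zero if $\Lp A$ is $n$-good, and in particular if $n\le1$ or $A$ is $(n+1)$-good.
\end{theorem}

\begin{proof}
The maps $\iota_*$ and $\psi_*$ restrict to isomorphisms $\QQ_E\cong\QQ_{E'}$ and $\QQ_F\cong\QQ_{E'}$. By Lemma~\ref{lem:roots}, there is an automorphism $\tau$ of $E'$ with $\tau_*\iota_*\sigma=\psi_*$ on $\QQ_F$. By Theorem~\ref{thm:HKR}(3), the two classes in the statement have characters
\[
\tau_*\iota_*a_V=\tau_*\iota_*\sigma b_V\qquad\text{and}\qquad\psi_*b_V.
\]
These are equal, so the difference of the classes is torsion by Theorem~\ref{thm:HKR}(1). The last assertion follows from the discussion of good spaces in \S\ref{ss:HKR}.
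\end{proof}

\section{Iterated categorification}\label{sec:iteration}

To iterate Theorem~\ref{thm:numerical}, we must realize monoidal characters as decategorifications one height lower. In \S\ref{ss:cyclic} we do this for the trace of an automorphism of $p$-power order. In \S\ref{ss:loops} we reduce the general case to that one. Throughout this section $n\ge1$, and $C$ is a cyclic group of order $p^r>1$ with generator $g$.

\subsection{Traces of cyclic actions}\label{ss:cyclic}

Assume first that $n\ge2$, and choose a geometric point $\psi\colon C^n_{n-1}\to R=E_{n-1}(k')$. Evaluating $\psi\chi^{1,\HKR}$ at the point $g\in\Lp\B C$ gives a map of commutative ring spectra $\rho\colon E^{\B C}\to R$. Define
\[
\Phi(W):=R\otimes_{E^{\B C}}W^{hC},\qquad W\in\Perf(E)^{\B C},
\]
using the uncompleted tensor product. This exact, lax symmetric monoidal functor is modeled on a stalk of the categorified character of \cite{Lur,BM}. We verify directly the properties that we need. The passage to the circle group in the proof follows the ideas of Mathew's appendix to \cite{Tre} and of the unipotence results in \cite{MNN}.

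\begin{lemma}\label{lem:Phi}
For $n\ge2$, the functor $\Phi$ is a symmetric monoidal functor $\Perf(E)^{\B C}\to\Perf(R)$. It induces $\rho$ on endomorphisms of the unit.
\end{lemma}

\begin{proof}
The assertion about the unit holds by construction. To see that $\Phi(W)$ is perfect, write
\[
\pi_0E^{\B C}=\pi_0E[\![x]\!]/[p^r](x),\qquad y=[p^{r-1}](x),\qquad[p^r](x)=y\cdot v(x).
\]
Here $v(x)\equiv p\pmod x$. The map $\rho$ classifies a point of order $p^r$ in the \'etale summand of $\QQ_p/\ZZ_p\oplus\mathbb G_R$. Its $p^{r-1}$-th multiple is disjoint from the zero section, so $\rho(y)$ is a unit.

The ring $\pi_0E^{\B C}[1/y]$ is a localization of $\pi_0E[\![x]\!]/v(x)$. The latter is a regular local ring, since $v(x)$ is not in the square of the maximal ideal. As $W^{hC}$ is perfect over $E$, its homotopy groups are finitely generated. Hence $W^{hC}[1/y]$ is perfect over $E^{\B C}[1/y]$, and $\Phi(W)$ is perfect over $R$.

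Since $C$ is abelian, $g$ defines an automorphism of $W$ in $\Perf(E)^{\B C}$, with $g^{p^r}\simeq\mathrm{id}$. We claim that $\fib(g-1)$ lies in the thick subcategory generated by the unit. Let $i\colon\B C\to\B\TT$ be induced by the standard embedding in the circle group, and put $N=i_*W$. The fiber product $\B C\times_{\B\TT}\B C$ is $\B C\times S^1$. Its two projections are given on fundamental groups by $(c,j)\mapsto c$ and $(c,j)\mapsto cg^j$. Base change therefore gives
\[
i^*N\simeq\fib(g-1\colon W\to W).
\]
The Gysin sequence gives $N^{h\TT}/x\simeq N$, so the counit $E\otimes_{E^{\B\TT}}N^{h\TT}\to N$ is an equivalence of local systems on $\B\TT$. The module $N^{h\TT}=W^{hC}$ has finitely generated homotopy groups over the regular local ring $\pi_0E[\![x]\!]$, so it is perfect over $E^{\B\TT}$. Thus $N$, and hence $i^*N$, lies in the thick subcategory generated by the unit. This proves the claim.

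Now fix $U\in\Perf(E)^{\B C}$, and let $Z(W)$ be the cofiber of
\[
\Phi(W)\otimes_R\Phi(U)\to\Phi(W\otimes U).
\]
The exact functor $Z$ vanishes on the unit, and so on $\fib(g-1)$. Hence $g-1$ acts bijectively on $\pi_*Z(W)$. Since $(g-1)^{p^r}\in p\,\ZZ[C]$, multiplication by $p$ is surjective on $\pi_*Z(W)$. These homotopy groups are finitely generated over the local ring $\pi_0R$, whose maximal ideal contains $p$ because $n-1\ge1$. By Nakayama's lemma, $Z(W)=0$.
\end{proof}

We return to $n\ge1$. Let $X$ be $\pi$-finite and $W\in\Perf(E)^{\B C\times X}$. Write $\tr(g\mid W)\in E^0(X)$ for the trace of $g$ in the category $\Perf(E)^X$. It is the restriction of $\chi_W$ along $x\mapsto(g,\mathrm{const}_x)$. Therefore, for $\bh=(h_1,\dots,h_n)\in T_n(X)$,
\begin{equation}\label{eq:trg}
\widehat{\tr(g\mid W)}(\bh)=a_W(g,h_1,\dots,h_n).
\end{equation}
The right side denotes the value at the product tuple $g\times\bh$. By Theorem~\ref{thm:numerical}, this function takes values in $\ZZ[\mu_{p^\infty}]$.

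\begin{proposition}\label{prop:step}
There are a field $k'$ and a local system $W'\in\Perf(E_{n-1}(k'))^X$ with
\[
a_{W'}\sim\widehat{\tr(g\mid W)}.
\]
\end{proposition}

\begin{proof}
Suppose that $n\ge2$. Regard $W$ as a local system on $X$ with values in $\Perf(E)^{\B C}$, and let $W'=\Phi\circ W$. In this description the character of $W$ is the restriction $z\in E^0(\B C\times\LL X)$ of $\chi_W$ to the loops that are constant in $\B C$. By Lemma~\ref{lem:Phi}, $\chi_{W'}=\rho_*z$. By naturality of the transchromatic character, $\rho_*z$ is the restriction of $\psi\chi^{1,\HKR}_z$ along
\[
\LL X\to\Lp\B C\times\Lp\LL X,\qquad\ell\mapsto(g,\mathrm{const}_\ell).
\]
Theorem~\ref{thm:HKR}(3) now gives
\[
a_{W'}(h_1,\dots,h_n)=\psi_*\,a_W(h_1,g,h_2,\dots,h_n).
\]
The tuple on the right differs from the one in \eqref{eq:trg} by a transposition. By Theorem~\ref{thm:numerical}, the two values of $a_W$ differ by $\sigma_{-1}$. This proves the claim for $n\ge2$.

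Suppose that $n=1$, and put $x=\tr(g\mid W)$. Fix an embedding $\QQ_E\subset\overline\QQ$ and treat each component of $X$ separately, so that $X$ is connected with fundamental group $G$. By \eqref{eq:height1} and Theorem~\ref{thm:HKR}(1), we may regard $x$ as a class on $\B G$, and $T_1(X)$ as the set of conjugacy classes of $p$-elements of $G$.

Let $S\le G$ be a $p$-subgroup. Since $E^0(\B S)=W(k)\otimes R(S)$, the coefficients of $\widehat x|_S$ in the basis of irreducible characters lie in $W(k)$. By the orthogonality relations they also lie in $\ZZ[1/p][\mu_{p^\infty}]$. The $p$-power cyclotomic polynomials are irreducible over $W(k)[1/p]$, so the intersection of these two rings is $\ZZ[1/p]\cap W(k)=\ZZ$. Thus $\widehat x|_S$ is a virtual character.

Consider the class function $\gamma\mapsto\widehat x(\gamma_p)$ on $G$, where $\gamma_p$ is the $p$-part of $\gamma$. On a nilpotent subgroup it is pulled back from the Sylow $p$-subgroup, so it is a virtual character there. By Brauer's characterization of characters \cite[\S11.1]{Ser}, it is the character of a virtual representation $U^+-U^-$ of $G$ over $\overline\QQ$. Take $W'=E_0(\overline\QQ)\otimes_{\overline\QQ}(U^+\oplus\Sigma U^-)$.
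\end{proof}

\subsection{Characters on free loop spaces}\label{ss:loops}

\begin{lemma}\label{lem:reduce}
Let $A$ be $\pi$-finite, let $V\in\Perf(E)^A$, and let $X$ be $\Lp A$ or $\LL A$. The character of $\chi_V|_X$ takes values in $\ZZ[\mu_q,\mu_{p^\infty}]$ for some $q$ prime to $p$. If $\chi_V|_X$ is cyclotomic, then there are a cyclic $p$-group $C$ and $W\in\Perf(E)^{\B C\times X}$ with
\[
\widehat{\chi_V|_X}=\widehat{\tr(g\mid W)}.
\]
\end{lemma}

\begin{proof}
The evaluation map $S^1\times X\to A$ is a loop in the $\pi$-finite space $\Map(X,A)$. Any loop in a $\pi$-finite space factors, up to homotopy, through $S^1\to\B\ZZ/N$ for some $N$. Indeed, the loop has finite order in $\pi_1$, and the finitely many obstructions to lifting through the Postnikov tower lie in groups $H^{j+1}(\ZZ/N;\pi_j)$ with $j\ge2$. They vanish after enlarging $N$, since $\widehat\ZZ$ has cohomological dimension $1$.

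We thus obtain a map $\B\ZZ/N\times X\to A$, and we may assume that $p$ divides $N$. Let $U$ be the pullback of $V$. Write $\ZZ/N=C\times\ZZ/q$ with $q$ prime to $p$, and write the generator as $gs$. The ring $\pi_0E$ contains $1/q$ and $\mu_q$. So in $\Perf(E)^{\B C\times X}$ we have $U=\bigoplus_{\lambda\in\mu_q}U_\lambda$, with $s$ acting on $U_\lambda$ as $\lambda$. Then
\begin{equation}\label{eq:eigen}
\chi_V|_X=\tr(gs\mid U)=\sum_{\lambda\in\mu_q}\lambda\,\tr(g\mid U_\lambda).
\end{equation}
Together with \eqref{eq:trg}, this proves the first assertion.

Choose an additive map $\epsilon\colon\ZZ[\mu_q]\to\ZZ$ with $\epsilon(1)=1$. It extends to a $\QQ_E$-linear retraction of the field $\QQ(\mu_q)\otimes_\QQ\QQ_E$ onto $\QQ_E$. If $\chi_V|_X$ is cyclotomic, applying this retraction to the character of \eqref{eq:eigen} gives
\[
\widehat{\chi_V|_X}=\sum_\lambda\epsilon(\lambda)\,\widehat{\tr(g\mid U_\lambda)}.
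\]
Take $W=\bigoplus_\lambda U_\lambda^{\oplus\epsilon(\lambda)}$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
For every $V\in\Perf(E)^{\B\Sigma_m}$, the class $\chi_V\in E^0(\LL\B\Sigma_m)$ is cyclotomic.
\end{lemma}

\begin{proof}
A tuple in $T_n(\LL\B\Sigma_m)$ has the form $(us;\bg)$, where $s$ has order $q$ prime to $p$, and $u$ and the entries of $\bg$ generate an abelian $p$-group $Q$ that commutes with $s$. Decompose $V|_Q$ into the eigenmodules $V_\lambda$ of $s$. As in \eqref{eq:eigen},
\[
\widehat{\chi_V}(us^j;\bg)=\sum_{\lambda\in\mu_q}\lambda^j\,a_{V_\lambda}(u,\bg).
\]
For $j$ prime to $q$, these values are the conjugates of $\widehat{\chi_V}(us;\bg)$ over $\QQ_E$.

The automorphism of $\langle s\rangle\times Q$ that sends $s$ to $s^j$ and fixes $Q$ preserves every subgroup. Twisting by it therefore preserves the isomorphism class of every finite $(\langle s\rangle\times Q)$-set. So $(us^j;\bg)$ and $(us;\bg)$ are conjugate in $\Sigma_m$. All the Galois conjugates are thus equal, and the value lies in $\QQ_E$.
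\end{proof}

\begin{theorem}\label{thm:iterated}
Let $A$ be $\pi$-finite and $V\in\Perf(E)^A$. Let $X=\Lp A$, or let $X=\LL A$ and assume that $\chi_V$ is cyclotomic. For $0\le t\le n$, let $f_t$ be the image of $\chi^{t,\HKR}_{\chi_V|_X}$ under any geometric point of $C^n_{n-t}$. Then there are local systems
\[
V_t\in\Perf(E_{n-t}(k_t))^{\Lp^{t-1}X},\qquad1\le t\le n,
\]
such that, for any geometric points used to define their decategorifications,
\[
\de(V_t)\approx f_{t-1},\qquad\chi_{V_t}|_{\Lp^tX}\approx f_t.
\]
If $X$ is $n$-good, these are equalities in common Lubin--Tate theories. In particular, this applies to $X=\LL\B\Sigma_m$ and every $V\in\Perf(E)^{\B\Sigma_m}$.
\end{theorem}

\begin{proof}
The class $\chi_V|_X$ is cyclotomic, by Theorem~\ref{thm:numerical} or by assumption. Let $f\colon T_n(X)\to\QQ_E$ be its character. By Lemma~\ref{lem:comparison}(2), $\widehat{f_t}\sim f$ for all $t$.

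We construct $V_t$ with $a_{V_t}\sim f$, as functions on $T_{n-t+1}(\Lp^{t-1}X)=T_n(X)$. By Lemma~\ref{lem:comparison}(1), the order of the coordinates in this identification does not matter. Lemma~\ref{lem:reduce} and Proposition~\ref{prop:step} give $V_1$. Suppose that $V_t$ has been constructed and $t<n$. By Theorem~\ref{thm:numerical}, the class $\chi_{V_t}|_{\Lp^tX}$ is cyclotomic, and its character is $a_{V_t}$. The same two results, applied to $V_t$ at height $n-t\ge1$, give $V_{t+1}$ on $\Lp^tX$ with $a_{V_{t+1}}\sim a_{V_t}\sim f$.

Theorem~\ref{thm:numerical} at height $n-t$ gives $b_{V_t}\sim a_{V_t}$ for every choice of decategorification. Hence $b_{V_t}\sim\widehat{f_{t-1}}$ and $a_{V_t}\sim\widehat{f_t}$. Lemma~\ref{lem:comparison}(3) turns these into the required relations.

If $X$ is $n$-good, then each $\Lp^tX$ is $(n-t)$-good, so the groups involved are torsion-free. The case of $\Sigma_m$ follows from Lemma~\ref{lem:symmetric} and \S\ref{ss:HKR}.
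\end{proof}

\begin{remark}
For $X=\LL A$, the assumption that $\chi_V$ is cyclotomic is also necessary. By Lemma~\ref{lem:reduce}, the values of $\widehat{\chi_V}$ lie in the field $\QQ_E(\mu_q)$, on which every ring map out of $\cD(E)$ is injective. If $\chi_V\approx\de(V_1)$, then Theorem~\ref{thm:numerical} at height $n-1$ forces these values into $\QQ_E$. The assumption fails for a faithful character of $\ZZ/q$, when $q\ge3$ is prime to $p$.
\end{remark}

\section{Computations}\label{sec:computations}

We first express the characters in terms of integers, and then determine which functions occur for a finite group. Keep the notation $P$, $\Gamma$, $\nu$ and $\cL$ of \S\ref{ss:universal}, and put $\zeta=a_{\cL}(1)$.

\begin{corollary}\label{cor:formula}
For $V\in\Perf(E)^A$ and a tuple $\bg\colon\B P\to A$ of level $r$,
\[
a_V(\bg)=\frac1{p^r\,|\SL_{n+1}(\ZZ/p^r)|}\sum_{j=0}^{p^r-1}\ \sum_{H\le P}\zeta^{-j}\,\nu(H)\,|H|\,\dim\big(\bg^*V\otimes\cL^{\otimes j}\big)_{hH}.
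\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:numerical}, the character of $\bg^*V\otimes\cL^{\otimes j}$ at $M\in\Gamma$ is $\sigma_{\det M}(a_V(\bg)\zeta^j)$. Sum over $\Gamma$ using Lemma~\ref{lem:sums}, and invert as in \eqref{eq:inversion}.
\end{proof}

\begin{proposition}\label{prop:span}
Let $G$ be a finite group. The $\QQ$-span of the functions $a_V$, for $V\in\Perf(E)^{\B G}$, consists of all $f\colon T_{n+1}(\B G)\to\QQ_E$ that satisfy $f(\bg M)=\sigma_{\det M}f(\bg)$. The image of $\de$ in $F^0(\B G)$ is an abelian group whose rank is the number of $\SL_{n+1}(\ZZ_p)$-orbits in $T_{n+1}(\B G)$.
\end{proposition}

\begin{proof}
One inclusion is Theorem~\ref{thm:numerical}. For the other, fix a tuple $\bg\colon\B P\to\B G$ of level $r$, with stabilizer $S\le\Gamma$. A function with the stated symmetry that is supported on the orbit of $\bg$ is determined by its value at $\bg$. This value can be any element of the fixed field $\QQ(\zeta)^{\det S}$.

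For $W\in\Perf(E)^{\B P}$, Theorems~\ref{thm:integration}(1) and~\ref{thm:HKR}(4) give
\[
a_{\bg_!W}(\bg')=\frac{|Z_G(\bg')|}{|P|}\sum_{M\in\End(P),\ \bg M=\bg'}a_W(M),
\]
where $Z_G(\bg')$ is the centralizer. By the same theorems, $a_{E[P/H]}(M)$ is $[P:H]$ if the image of $M$ lies in $H$, and is $0$ otherwise. So the character of
\[
U=\bigoplus_{H\le P}E[P/H]^{\oplus\nu(H)|H|}
\]
is $|P|$ on $\Gamma$ and $0$ elsewhere. For $W=U\otimes\cL^{\otimes j}$, the function $a_{\bg_!W}$ is therefore supported on the orbit of $\bg$, and its value at $\bg$ is
\[
|Z_G(\bg)|\sum_{M\in S}\zeta^{j\det M}.
\]
This is a positive multiple of the trace of $\zeta^j$ to $\QQ(\zeta)^{\det S}$. As $j$ varies, these traces span that field, which proves the first assertion.

The degree of the field is $[(\ZZ/p^r)^\times:\det S]$, which is the number of $\SL_{n+1}(\ZZ_p)$-orbits in the orbit of $\bg$. The second assertion follows, because $a_V=\sigma b_V$ and $b_V$ determines $\de(V)$ modulo torsion.
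\end{proof}

For a group of order $p$, the result can be made integral.

\begin{corollary}
Let $n\ge1$, let $C$ be cyclic of order $p$ with generator $g$, and let $V\in\Perf(E)^{\B C}$ have dimension $d$. Then $t=\tr(g\mid V)\in\pi_0E$ is an integer, and
\[
p\dim V_{hC}=d+(p^{n+1}-1)\,t,\qquad
\de(V)=t+\frac{d-t}{p}\,\de(E[C]).
\]
\end{corollary}

\begin{proof}
Since $n\ge1$, the group $\SL_{n+1}(\ZZ_p)$ acts transitively on the nonzero tuples in $C^{n+1}$. By Theorem~\ref{thm:numerical}, $a_V$ is constant on them, and its value $t$ is a Galois-invariant cyclotomic integer. So $t\in\ZZ$. The first formula is \eqref{eq:average} for the group $C$, and it shows that $p$ divides $d-t$. The two sides of the second formula have the same character, namely $d$ on the zero tuple and $t$ elsewhere. They are equal because $F^0(\B C)$ is torsion-free.
\end{proof}

\end{document}
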